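# Path-space hydrodynamics of symmetric exclusion in a dynamic environment, without a tightness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redig, Saada and Sau proved a hydrodynamic limit in path space for the symmetric exclusion process with bounded time-dependent conductances, assuming an invariance principle for one particle. We give a short, self-contained proof that rests on an energy inequality, Doob's inequality and Scheffé's lemma. It needs only a fixed-time central limit theorem, for almost every macroscopic starting point.

## 1. The theorem

### Setting

Let $d\ge1$. Each nearest-neighbour edge $e$ of $\mathbb Z^d$ has a deterministic càdlàg conductance $t\mapsto\lambda_t(e)$, with
$$0\le\lambda_t(e)\le a<\infty .$$
Attach to the edges independent Poisson clocks with intensities $\lambda_t(e)\,dt$, independent of the initial configuration. The exclusion process $\eta_t\in\{0,1\}^{\mathbb Z^d}$ exchanges the values at the two ends of an edge whenever its clock rings.

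This is the usual construction of Harris [6]. In a time interval of length $h<1/(2da)$, each edge rings with probability at most $ah$. By path counting, the edges that ring form finite clusters, so the exchanges can be performed in order.

Let $X^x_t$ be the position of a single particle started from $x$ at time $0$. It crosses each adjacent edge $e$ at rate $\lambda_t(e)$.

Let $B$ be a Brownian motion started at $0$ with covariance matrix $\Sigma$, and put $S_tG(z)=\mathbb E\,G(z+B_t)$. Fix a measurable $\rho_0:\mathbb R^d\to[0,1]$. The weak solution of $\partial_t\rho=\frac12\nabla\cdot(\Sigma\nabla\rho)$ with initial value $\rho_0$ is $\rho_t=S_t\rho_0$.

For each $N$, start the exclusion process from a law $\mu_N$. For $G$ in the Schwartz space $\mathscr S=\mathscr S(\mathbb R^d)$, set
$$\pi^N_t(G)=N^{-d}\sum_{x}G(x/N)\,\eta_{tN^2}(x),\qquad \pi_t(G)=\int\rho_t\,G=\int\rho_0\,S_tG .$$

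**Theorem.** *Assume:*

**(a)** *$\pi_0^N(G)\to\pi_0(G)$ in probability for every $G\in\mathscr S$.*

**(CLT)** *For every $t>0$ and almost every $z\in\mathbb R^d$, $\;N^{-1}X^{\lfloor Nz\rfloor}_{tN^2}$ converges in law to $z+B_t$.*

*Then, for every $T>0$ and every bounded set $\mathcal B\subset\mathscr S$,*
$$\mathbb E\Big[\sup_{t\le T}\,\sup_{G\in\mathcal B}\big|\pi_t^N(G)-\pi_t(G)\big|\Big]\longrightarrow0. \tag{1}$$
*In particular, $\pi^N$ converges in law to $\pi$ in $D([0,T],\mathscr S'(\mathbb R^d))$.*

The main theorem of Redig, Saada and Sau [9, Theorem 3.2] is this convergence in law, under (a) and the following hypothesis with $\Sigma$ non-degenerate.

**(b)** Whenever $x_N/N\to z$, the process $(N^{-1}X^{x_N}_{tN^2})_{t\le T}$ converges in law to $(z+B_t)_{t\le T}$, for every $T$.

Since (b) implies (CLT), the theorem above contains theirs.

### Previous proofs

The proof in [9] is the only one I know for time-dependent conductances. Besides a variance estimate, it has three main parts:

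1. A mild-solution formula for the infinite system, justified by percolation and heat-kernel estimates (Proposition 4.3 and Appendix A.3).
2. Convergence of the one-particle semigroups, uniformly over starting times (Theorem 5.2 and Proposition 5.3).
3. A new tightness criterion, combined with Mitoma's theorem (Appendix B and Proposition 5.5).

Floreani, Redig and Sau [5] use the same scheme for partial exclusion.

For static conductances, the fixed-time argument is due to Nagy [8] and Faggionato [2, 3]. Tightness can then be obtained from the corrected empirical measure of Jara and Landim [7], through the resolvent of the walk. Faggionato [4] gives a very general result of this kind.

The shortest static treatment I know is that of Chiarini, Floreani and Sau [1]. They bound the variance by negative dependence. For tightness they still use the criterion of [9], which they verify using the self-adjointness of the static semigroup.

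### What is new

The proof below dispenses with all three parts listed above. Evolving the test function backwards from a terminal time $t$ turns the density field into a martingale with small variance. The key observation is that, **in every bounded environment, the evolved test function stays within $C\sqrt\delta$ of the original one in $L^1$ during $[t-\delta,t]$**. The density field is therefore uniformly close to one martingale on each short interval, and Doob's inequality handles the supremum over time.

The other ingredients are known. The variance computation in Lemma 2 is Nagy's [8]. The use of mass conservation to obtain $L^1$ convergence in Lemma 3 appears in [2, 8, 9]. Replacing a test function by a nearby one adapted to the environment is the idea of [7]. All three lemmas are proved in full.

Section 2 is the entire proof. Section 3, which the proof does not use, discusses the hypotheses.

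## 2. Proof

### Notation

Put $\xi_s=\eta_{sN^2}$ and $c_s(e)=N^2\lambda_{sN^2}(e)$. For functions on $\mathbb Z^d$, write
$$\langle f,h\rangle=N^{-d}\sum_xf(x)h(x),\qquad \|f\|_p^p=N^{-d}\sum_x|f(x)|^p .$$
Orient each edge $e=xy$ arbitrarily and let $\nabla_ef=f(y)-f(x)$. Define
$$A_sf(x)=\sum_{y\sim x}c_s(xy)\big(f(y)-f(x)\big),\qquad \mathcal E_s(f,h)=N^{-d}\sum_ec_s(e)\,\nabla_ef\,\nabla_eh .$$
For summable $f$ and bounded $h$, summation by parts gives
$$\langle -A_sf,h\rangle=\mathcal E_s(f,h). \tag{2}$$

Until the last step, fix a **nonnegative** $G\in C_c^\infty(\mathbb R^d)$ and put $g(x)=G(x/N)$. Constants $C$ depend only on $G,d,a,\Sigma,T$. The function $g$ is supported on $O(N^d)$ sites and $|\nabla_eg|=O(1/N)$. Hence
$$\|g\|_2\le C,\qquad \mathcal E_s(g,g)\le C. \tag{3}$$

Fix $t\in(0,T]$. For $0\le s\le t$, let $u_s(x)$ be the expected value of $g$ at time $tN^2$ for the walk started from $x$ at time $sN^2$. Then $u_s\ge0$, and $u$ solves Kolmogorov's backward equation
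$$u_s=g+\int_s^tA_ru_r\,dr. \tag{4}$$
The operators $A_r$ have norm at most $4daN^2$ on both $\ell^\infty$ and $\ell^1$. Iterating (4) therefore gives a series that converges in both spaces, and $s\mapsto u_s$ is Lipschitz in $\ell^1$ for fixed $N$. This justifies the exchanges of sums and time integrals below. In particular, (2) with $h=1$ gives conservation of mass:
$$\langle u_s,1\rangle=\langle g,1\rangle. \tag{5}$$

Finally, set
$$M_s=\langle\xi_s,u_s\rangle,\qquad 0\le s\le t .$$

### Three lemmas

**Lemma 1.** $\ \|u_s-g\|_1\le C\sqrt{t-s}$.

*Proof.* By (2)–(4), for almost every $s$,
$$\frac d{ds}\|u_s-g\|_2^2=2\mathcal E_s(u_s,u_s-g)=2\mathcal E_s\big(u_s-\tfrac g2,u_s-\tfrac g2\big)-\tfrac12\mathcal E_s(g,g)\ge-C .$$
Since $u_t=g$, integration over $[s,t]$ gives $\|u_s-g\|_2^2\le C(t-s)$.

By (5), the positive and negative parts of $g-u_s$ have equal mass. Since $u_s\ge0$, the positive part vanishes outside the support of $g$. Cauchy–Schwarz now gives
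$$\|u_s-g\|_1=2\|(g-u_s)^+\|_1\le2\big(N^{-d}\,\#\operatorname{supp}g\big)^{1/2}\|u_s-g\|_2\le C\sqrt{t-s}.\qquad\square$$

**Lemma 2.** *$M$ is a martingale, and $\ \mathbb E\sup_{s\le t}|M_s-M_0|^2\le CN^{-d}$.*

*Proof.* Let $K_s(e)$ count the rings of $e$ up to time $sN^2$. A ring of $e$ changes $M$ by $-N^{-d}\,\nabla_eu_s\,\nabla_e\xi_{s-}$. The time dependence of $u$ contributes the drift $\langle\xi_s,-A_su_s\rangle=\mathcal E_s(u_s,\xi_s)$. Thus the product rule for $\xi_s(x)u_s(x)$, summed over $x$, gives
$$M_s-M_0=-N^{-d}\sum_e\int_0^s\nabla_eu_r\,\nabla_e\xi_{r-}\,\big(dK_r(e)-c_r(e)\,dr\big).$$
The summation is legitimate because the expected total variations of all the terms add up to at most $CN^2\int_0^t\|u_r\|_1\,dr<\infty$.

The integrals are square-integrable martingales, and they are orthogonal because the clocks are independent. We have $|\nabla_e\xi|\le1$, and $\frac d{dr}\|u_r\|_2^2=2\mathcal E_r(u_r,u_r)$ by (2) and (4). So the series converges in $L^2$, $M$ is a càdlàg martingale, and
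$$\mathbb E(M_t-M_0)^2\le N^{-d}\int_0^t\mathcal E_r(u_r,u_r)\,dr\le\tfrac12N^{-d}\|g\|_2^2 .$$
Doob's $L^2$ inequality completes the proof. $\square$

The hypotheses (a) and (CLT) enter only in the next lemma.

**Lemma 3.** $\ \mathbb E|M_0-\pi_t(G)|\to0$ *as $N\to\infty$.*

*Proof.* Let $H=S_tG\in\mathscr S$ and $v_N(z)=u_0(\lfloor Nz\rfloor)\ge0$. By (CLT), $v_N\to H$ almost everywhere. By (5),
$$\int v_N=\langle g,1\rangle\longrightarrow\int G=\int H .$$
Scheffé's lemma gives $v_N\to H$ in $L^1(\mathbb R^d)$. The step functions $H(\lfloor N\cdot\rfloor/N)$ also converge to $H$ in $L^1(\mathbb R^d)$, so
$$\|u_0-H(\cdot/N)\|_1\longrightarrow0. \tag{6}$$
Since $0\le\xi_0\le1$, this norm bounds $|M_0-\pi_0^N(H)|$. By (a), the uniformly bounded variables $\pi_0^N(H)$ converge in probability, and hence in mean, to $\pi_0(H)=\pi_t(G)$. $\square$

### Uniformity in time

Write
$$\Delta_N(G)=\sup_{s\le T}|\pi_s^N(G)-\pi_s(G)| .$$
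Since $\pi_s^N(G)=\langle\xi_s,g\rangle$ and $0\le\xi_s\le1$, for $s\le t$ we have
$$|\pi_s^N(G)-\pi_s(G)|\le\|g-u_s\|_1+|M_s-M_0|+|M_0-\pi_t(G)|+|\pi_t(G)-\pi_s(G)| .$$
The first term is at most $C\sqrt{t-s}$ by Lemma 1. The last is at most $(t-s)\int|\frac12\nabla\cdot(\Sigma\nabla G)|$, by the heat equation and $0\le\rho\le1$.

Divide $[0,T]$ into $m$ equal intervals. On the $k$-th interval, apply the inequality with $t=t_k=kT/m$, and call the corresponding martingale $M^k$. This gives
$$\mathbb E\,\Delta_N(G)\le\frac C{\sqrt m}+\sum_{k=1}^m\Big(\mathbb E\sup_{s\le t_k}|M^k_s-M^k_0|+\mathbb E|M^k_0-\pi_{t_k}(G)|\Big).$$
For fixed $m$, the sum tends to $0$ by Lemmas 2 and 3. Letting $N\to\infty$ and then $m\to\infty$, we obtain
$$\mathbb E\,\Delta_N(G)\longrightarrow0. \tag{7}$$

### General test functions

The map $\Delta_N$ is a seminorm, and every function in $C_c^\infty$ is a difference of two nonnegative ones. So (7) holds for all $G\in C_c^\infty$. Moreover, since $0\le\eta,\rho\le1$, we have the deterministic bound
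$$\Delta_N(G)\le C_d\|G\|_*,\qquad\text{where }\ \|G\|_*=\sup_z\,(1+|z|)^{d+1}|G(z)| .$$

Let $\mathcal B\subset\mathscr S$ be bounded and let $\varepsilon>0$. Multiplication by a sufficiently wide smooth cutoff changes every $G\in\mathcal B$ by at most $\varepsilon$ in $\|\cdot\|_*$. The truncated functions are uniformly bounded, uniformly Lipschitz and supported in one ball. By Arzelà–Ascoli, they have a finite $\varepsilon$-net $G_1,\dots,G_n\in C_c^\infty$ for $\|\cdot\|_*$. Therefore
$$\mathbb E\sup_{G\in\mathcal B}\Delta_N(G)\le2C_d\,\varepsilon+\sum_{i=1}^n\mathbb E\,\Delta_N(G_i),$$
and (1) follows.

The seminorms $\sup_{G\in\mathcal B}|\cdot(G)|$ define the strong topology of $\mathscr S'$. Thus (1) shows that $\pi^N$ converges in probability to the deterministic path $\pi$, in the topology of uniform convergence on $[0,T]$. The Skorokhod topology is weaker, as one sees by taking the identity time change. Hence $\pi^N$ converges in law to $\pi$ in $D([0,T],\mathscr S')$. $\blacksquare$

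## 3. Remarks on the hypotheses

### A necessary and sufficient condition

For static conductances, Faggionato [3] showed that $L^1$ convergence of the semigroups implies the hydrodynamic limit at fixed times. In every bounded dynamic environment, this convergence is equivalent to the limit in path space.

**Proposition.** *For a bounded environment and a given $\Sigma$, the following are equivalent.*

1. *For every $t>0$ and every nonnegative $G\in C_c^\infty$,*
$$N^{-d}\sum_x\big|\mathbb E\,G(X^x_{tN^2}/N)-S_tG(x/N)\big|\longrightarrow0 .$$
2. *For all $\rho_0$ and $(\mu_N)$ satisfying (a), the conclusion (1) holds.*
3. *For all $\rho_0$ and $(\mu_N)$ satisfying (a), $\pi_t^N(G)\to\pi_t(G)$ in probability for every $t>0$ and $G\in\mathscr S$.*

*Proof.* Statement 1 is (6), the only consequence of (CLT) used in Section 2. So 1 implies 2, and clearly 2 implies 3.

Assume 3, and fix $t$ and $G$ as in 1. In the notation of Lemma 3, put $w_N=u_0-H(\cdot/N)$ and $\zeta_N=\mathbf 1_{\{w_N>0\}}$. Then
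$$\|w_N\|_1=2\langle\zeta_N,w_N\rangle-\langle w_N,1\rangle,$$
and the last term tends to $0$ by (5).

Every subsequence has a further subsequence along which $\zeta_N(\lfloor N\cdot\rfloor)$ converges weak-$*$ in $L^\infty$ to some $\rho_0$ with values in $[0,1]$. Along this subsequence take $\mu_N=\delta_{\zeta_N}$. For the other $N$, take the product measure whose mean at $x$ is the average of $\rho_0$ over $(x+[0,1)^d)/N$. Then (a) holds.

Along the subsequence, the martingale property of $M$, statement 3 and bounded convergence give
$$\langle\zeta_N,w_N\rangle=\mathbb E\,\pi_t^N(G)-\pi_0^N(H)\longrightarrow\pi_t(G)-\pi_0(H)=0 .$$
Hence $\|w_N\|_1\to0$. $\square$

### (CLT) is strictly weaker than (b)

Let $d\ge2$. Give conductance $0$ to the edges at the origin and $1$ to all others. The walk started at the origin never moves, so (b) fails.

For $z\ne0$, the walk started at $\lfloor Nz\rfloor$ is a simple random walk until it reaches a neighbour of the origin. The probability that this happens by time $tN^2$ tends to $0$, by Donsker's theorem and because Brownian motion does not hit points. So (CLT) holds with $\Sigma=2I$.

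### Hypothesis (b) does not control later starting times

Theorem 5.2 of [9], stated there with a sketch of proof, asserts that (b) implies convergence of the semigroups uniformly over starting sites and starting times. Under boundedness alone this implication can fail, which is a further reason to avoid it.

Let $d\ge3$. Close the edges at the origin during the intervals $[4^k,2\cdot4^k)$, $k\ge1$, and let the conductances equal $1$ otherwise.

To check (b), drive $X^{x_N}$ by the steps of a simple random walk $Y$ started at $x_N$, rejecting any step that would take $X^{x_N}$ across a closed edge. Let $\sigma$ be the power of $4$ in $(\sqrt N,4\sqrt N]$.

- The expected number of rejections before time $\sigma$ is $O(\sqrt N)$.
- All edges are open during $[\sigma/2,\sigma)$. A later rejection therefore requires a simple random walk, started from $X^{x_N}_{\sigma/2}$, to be within distance $1$ of the origin after running for a time at least $\sigma/2$. Its transition probabilities at time $r$ are $O(r^{-d/2})$, so this event has probability $O(\sigma^{1-d/2})$, uniformly in the starting site.

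Hence $\sup_r|X^{x_N}_r-Y_r|/N\to0$ in probability, and (b) holds with $\Sigma=2I$.

However, for $N=2^k$, the walk started from the origin at time $N^2$ is still there at time $2N^2$. The corresponding semigroup value is $G(0)$, which differs from $S_1G(0)$ when $G$ has a strict global maximum at $0$.

The statement of the main theorem of [9] is unaffected: Section 2 proves it using only the central limit theorem for walks started at time $0$.
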